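\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the Wasserstein lower bound for accept-reject-based Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Metropolis-Hastings algorithm that rejects too often converges slowly. Brown and Jones quantified this in Wasserstein distances for every accept-reject-based Markov chain with a bounded target density. Their theorem is proved here, with the same hypotheses and the same constant, from a union bound and Markov's inequality. No test function, duality or H\"older inequality is needed. The argument also gives a better exponent for distances of order $p > 1$, and one further integration gives the optimal constant. A single chain is shown to attain the resulting bound at every iteration and for every order.
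\end{abstract}

\section{Introduction}
\label{sec:intro}

At each iteration, a Metropolis-Hastings algorithm \cite{Hastings, Metropolis} either moves to a proposed state or stays where it is. Brown and Jones \cite{BJ} call a Markov chain of this form accept-reject-based (ARB). They show that a small acceptance probability at the initial state forces slow convergence, and they use this to rule out poor choices of tuning parameters.

In total variation the reason is easy to see. Repeated rejection leaves an atom at the initial state, and the target has no atoms. This argument was used for independence samplers by Wang \cite{Wang} and for general ARB chains in \cite[Theorem 1]{BJ}. A Wasserstein distance also depends on how far the mass of the atom must travel. The Wasserstein lower bound \cite[Theorem 3]{BJ}, which its authors single out as their main technical contribution, is proved by Kantorovich-Rubinstein duality with an exponential test function. The same test function appears in their study of independence samplers \cite{BJind}. No other proof of the theorem seems to have appeared.

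The purpose of this note is to show that the total variation argument is enough, once the initial state is surrounded by a small ball. If the ball has less target mass than the atom, then every coupling must carry the excess out of the ball. Multiplying the excess by the radius gives the theorem, including its constant.

Comparing masses in this way is a classical idea. It underlies the lower bounds of Dudley \cite{Dudley} for approximation by finitely supported measures, which Weed and Bach \cite[Proposition 6]{WB} phrase in terms of couplings for every order $p$. The union bound used below is the elementary direction of Strassen's theorem \cite{Strassen}. Brown and Rosenthal \cite[Theorem 4]{BR} apply that theorem to tail sets in order to obtain subgeometric lower bounds for adaptive algorithms. The contribution here is to apply the idea to the rejection atom, where it both shortens the proof in \cite{BJ} and leads to the best possible bound.

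Section~\ref{sec:arb} fixes notation. Section~\ref{sec:wass} contains the new proof, followed by the sharp form of the bound, its consequence for geometric rates, and a comparison with the original argument. Random scan chains are treated in Section~\ref{sec:rs}, and Section~\ref{sec:final} concludes. The Appendix holds the proofs of the refinements, none of which is needed for the main theorem.

\section{Accept-reject-based Markov chains}
\label{sec:arb}

Let the target $\Pi$ be a probability measure on $\R^d$ whose Lebesgue density $\pi$ is positive on a Borel set $\Theta$ and zero elsewhere. Given proposal densities $q(\theta, \cdot)$ and a measurable acceptance function $a : \R^d \times \R^d \to [0,1]$, the ARB kernel and its acceptance probability are
\[
P(\theta, B) = \int_B a(\theta, \theta') q(\theta, \theta') \, d\theta' + [1 - A(\theta)] \delta_\theta(B),
\qquad
A(\theta) = \int a(\theta, \theta') q(\theta, \theta') \, d\theta' .
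\]
As in \cite{BJ}, $\Pi$ is taken to be invariant for $P$, and $P$ need not be reversible. Write $\Z_+$ for the positive integers.

A chain started at $\theta$ is still there at time $t$ if its first $t$ proposals are all rejected. Hence
\begin{equation}
\label{eq:atom}
P^t(\theta, \{\theta\}) \ge [1 - A(\theta)]^t, \qquad \theta \in \R^d, \ t \in \Z_+ .
\end{equation}
Since $\Pi(\{\theta\}) = 0$, the right side is a lower bound on the total variation distance between $P^t(\theta, \cdot)$ and $\Pi$. This is the argument of \cite[Theorem 1]{BJ}.

\section{Wasserstein lower bounds}
\label{sec:wass}

\subsection{Lower bounds}

For a Borel measurable metric $c$ on $\R^d$ and an order $p \in [1, \infty)$, put
\[
\W_c^p(\mu, \nu) = \inf \left( \E\, c(X, Y)^p \right)^{1/p},
\]
where the infimum runs over all couplings, that is, all pairs $(X, Y)$ with $X \sim \mu$ and $Y \sim \nu$. Following \cite{BJ}, the superscript records the order and is not a power. The value $+\infty$ is allowed. The two hypotheses are those of \cite{BJ}.

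\begin{assumption}
\label{as:density}
The target density is bounded, with $s = \sup_{\theta \in \Theta} \pi(\theta) < \infty$.
\end{assumption}

\begin{assumption}
\label{as:cost}
There is a $C_{0,d} > 0$ with $c(x, y) \ge C_{0,d} \norm{x - y}_1$ for all $x, y \in \R^d$.
\end{assumption}

\begin{theorem}[Brown and Jones {\cite[Theorem 3]{BJ}}]
\label{thm:main}
Under Assumptions~\ref{as:density} and~\ref{as:cost}, for all $\theta \in \R^d$, $t \in \Z_+$ and $p \in [1, \infty)$,
\[
\W_c^p(P^t(\theta, \cdot), \Pi) \ge C_{d,\pi} [1 - A(\theta)]^{t \left( 1 + \frac1d \right)},
\qquad
C_{d,\pi} = \frac{C_{0,d} \, d}{2 s^{1/d} (1 + d)^{1 + 1/d}} .
\]
\end{theorem}

\begin{proof}
Put $m = [1 - A(\theta)]^t$ and define $r \ge 0$ by $s (2r)^d = m / (1 + d)$. Let $(X, Y)$ be any coupling of $P^t(\theta, \cdot)$ and $\Pi$. By \eqref{eq:atom}, and because an $\ell_1$ ball of radius $r$ lies in a cube of side $2r$,
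\begin{equation}
\label{eq:union}
\Pr(\norm{X - Y}_1 > r)
\ge \Pr(X = \theta) - \Pr(\norm{Y - \theta}_1 \le r)
\ge m - s (2r)^d
= \frac{m d}{1 + d} .
\end{equation}
On the event on the left, $c(X, Y) \ge C_{0,d} \, r$. Since $x^{1/p} \ge x$ for $x \in [0, 1]$,
\[
\left( \E\, c(X, Y)^p \right)^{1/p}
\ge C_{0,d} \, r \left( \frac{m d}{1 + d} \right)^{1/p}
\ge C_{0,d} \, r \, \frac{m d}{1 + d}
= C_{d,\pi} \, m^{1 + 1/d} . \qedhere
\]
\end{proof}

The second expression in the last display is a constant multiple of $m^{1/p + 1/d}$, so for $p > 1$ the proof already gives a better exponent than the statement. Using the union bound at every radius improves the constant as well.

\begin{theorem}
\label{thm:sharp}
Let Assumption~\ref{as:density} hold. Let $\norm{\cdot}$ be a norm on $\R^d$ whose unit ball has volume $v$, and suppose $c(x, y) \ge \norm{x - y}$ for all $x, y$. Then for all $\theta \in \R^d$, $t \in \Z_+$ and $p \in [1, \infty)$,
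\begin{equation}
\label{eq:sharp}
\W_c^p(P^t(\theta, \cdot), \Pi)
\ge \left( \frac{d}{d + p} \right)^{1/p} (s v)^{-1/d} \, [1 - A(\theta)]^{t \left( \frac1p + \frac1d \right)} .
\end{equation}
\end{theorem}

Assumption~\ref{as:cost} is the case $\norm{\cdot} = C_{0,d} \norm{\cdot}_1$, for which $v = 2^d / (d! \, C_{0,d}^d)$. At $p = 1$ the constant in \eqref{eq:sharp} is then $[(d + 1)!]^{1/d} C_{d,\pi}$. The factor gained is at least $2$ and is asymptotic to $d / e$ as $d \to \infty$. When $A(\theta) = 0$, inequality \eqref{eq:sharp} expresses the fact, familiar from quantization theory \cite{GL}, that a uniform distribution on a ball minimizes moments about its center among densities with a given bound.

\subsection{Geometric ergodicity}

In the terminology of \cite{BJ}, $P$ is $(c, p, \rho, M)$-geometrically ergodic when $\rho \in (0, 1)$, $M : \Theta \to (0, \infty)$, and $\W_c^p(P^t(\theta, \cdot), \Pi) \le M(\theta) \rho^t$ for all $\theta \in \Theta$ and $t \in \Z_+$.

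\begin{corollary}
\label{cor:rate}
Under Assumptions~\ref{as:density} and~\ref{as:cost}, every $(c, p, \rho, M)$-geometrically ergodic ARB kernel satisfies
\[
\rho \ge \Big[ 1 - \inf_{\theta \in \Theta} A(\theta) \Big]^{\frac1p + \frac1d} .
\]
\end{corollary}

\begin{proof}
For $\theta \in \Theta$, the right side of \eqref{eq:sharp} is at most $M(\theta) \rho^t$. Take $t$th roots, let $t \to \infty$, and then take the supremum over $\theta$.
\end{proof}

This contains \cite[Theorem 4]{BJ}, where the exponent is $1 + 1/d$ for every $p$. The next example shows that neither Theorem~\ref{thm:sharp} nor Corollary~\ref{cor:rate} can be improved for general ARB chains. It is the classical winning streak chain \cite{LPW}, placed on concentric shells.

\begin{example}
\label{ex:shells}
Fix $s > 0$, $\beta \in (0, 1)$, and a norm $\norm{\cdot}$ whose unit ball has volume $v$. For $k = 0, 1, \ldots$, let $B_k$ be the closed ball about the origin of radius $R_k = (\beta^k / (s v))^{1/d}$, and let $U_k$ be the uniform distribution on the shell $S_k = B_k \setminus B_{k+1}$. Take $\Pi$ to be uniform on $\Theta = B_0$, so that its density there is $s$ and $\Pi(B_k) = \beta^k$.

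From a point of $S_k$, propose from $(1 - \beta) U_0 + \beta U_{k+1}$ and always accept. From the origin, or from a point outside $\Theta$, propose from $U_0$ and accept with probability $1 - \beta$. Thus $\inf_{\theta \in \Theta} A(\theta) = A(0) = 1 - \beta$.
\end{example}

\begin{proposition}
\label{prop:attained}
The kernel of Example~\ref{ex:shells} leaves $\Pi$ invariant. With $c(x, y) = \norm{x - y}$, equality holds in \eqref{eq:sharp} at $\theta = 0$ for all $t \in \Z_+$ and $p \in [1, \infty)$. Moreover, the kernel is $(c, p, \rho, M)$-geometrically ergodic with $\rho = \beta^{1/p + 1/d}$ and $M \equiv 2 (s v)^{-1/d}$.
\end{proposition}

\subsection{Comparison with duality methods}

The proof of Theorem~\ref{thm:main} in \cite{BJ} introduces the function $\varphi(\omega) = \exp(-\alpha \norm{\omega - \theta}_1)$. It bounds the Lipschitz constant of $\varphi$, bounds $\int \varphi \, d\Pi$ by a Laplace integral, and bounds $\int \varphi \, dP^t(\theta, \cdot)$ by a recursion on the functions $\varphi \, (1 - A)^j$. Duality then gives a lower bound for $p = 1$. This is maximized over $\alpha$, with the case $A(\theta) = 1$ handled separately, and H\"older's inequality transfers it to $p > 1$.

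That proof needs only the easy direction of duality, and its recursion could be replaced by \eqref{eq:atom}. Even then it requires the test function, its Lipschitz estimate, its integral, and the reduction to $p = 1$. Inequality \eqref{eq:union} replaces all four by the volume of a cube.

The constants agree because $\varphi$ has Lebesgue integral $(2/\alpha)^d$, which is the volume of the cube when $r = 1/\alpha$. For $p = 1$, both arguments therefore arrive at $C_{0,d} \, r [m - s (2r)^d]$. For $p > 1$, it is the reduction to order one that loses the exponent $1/p + 1/d$.

\section{Componentwise random scan chains}
\label{sec:rs}

Split the state into blocks $\theta = (\theta^1, \ldots, \theta^K)$. The random scan kernel $P_{RS}$ chooses block $k$ with probability $\lambda_k$ and updates it by an ARB step, holding the other blocks $\theta^{(-k)}$ fixed. Let $A_{\theta^{(-k)}}(\theta^k)$ be the acceptance probability of that step. The following includes \cite[Theorem 7]{BJ}.

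\begin{corollary}
For $\theta \in \Theta$, Theorems~\ref{thm:main} and~\ref{thm:sharp} hold with $P_{RS}$ in place of $P$ and with $\bar{A}(\theta) = \sum_{k=1}^K \lambda_k A_{\theta^{(-k)}}(\theta^k)$ in place of $A(\theta)$.
\end{corollary}

\begin{proof}
A step from $\theta$ is rejected with probability $1 - \bar{A}(\theta)$, so $P_{RS}^t(\theta, \{\theta\}) \ge [1 - \bar{A}(\theta)]^t$. This is \eqref{eq:atom}, which is the only property of the kernel used in either proof.
\end{proof}

\section{Final remarks}
\label{sec:final}

The total variation and Wasserstein lower bounds come from the same atom. The first measures its mass $m$. The second multiplies $m^{1/p}$ by the distance, of order $m^{1/d}$, over which a bounded density forces that mass to spread.

Optimality is claimed only over the full class of ARB chains. The chain in Example~\ref{ex:shells} is not reversible, and stronger constraints on the rate can hold with more structure. Examples are the exact rates for independence samplers \cite{BJind} and the conductance bounds for reversible chains in \cite{BJ}.

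\appendix

\section{Proofs for Section~\ref{sec:wass}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $m = [1 - A(\theta)]^t$ and $R = (m / (s v))^{1/d}$, and let $(X, Y)$ be any coupling of $P^t(\theta, \cdot)$ and $\Pi$. A ball of radius $r$ has volume $v r^d$, so for every $r \ge 0$,
\[
\Pr(\norm{X - Y} > r) \ge \Pr(X = \theta) - \Pr(\norm{Y - \theta} \le r) \ge m - s v r^d .
\]
Therefore
\begin{align*}
\E\, c(X, Y)^p
&\ge \int_0^\infty p r^{p-1} \Pr(\norm{X - Y} > r) \, dr \\
&\ge \int_0^R p r^{p-1} (m - s v r^d) \, dr
= m R^p - \frac{p}{d + p} \, s v R^{d + p}
= \frac{d}{d + p} \, m R^p .
\end{align*}
Taking $p$th roots and the infimum over couplings gives \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attained}]
By construction,
\[
\Pi = \sum_{k \ge 0} (1 - \beta) \beta^k U_k,
\qquad
U_k P = (1 - \beta) U_0 + \beta U_{k+1},
\qquad
\delta_0 P = (1 - \beta) U_0 + \beta \delta_0 .
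\]
The first two identities give $\Pi P = \Pi$. For $\theta \in \Theta$, let $\nu_t = \delta_0$ if $\theta = 0$ and $\nu_t = U_{k+t}$ if $\theta \in S_k$. Put $\sigma_t = \sum_{j=0}^{t-1} (1 - \beta) \beta^j U_j$, a measure of mass $1 - \beta^t$. Then
\[
P^t(\theta, \cdot) = \sigma_t + \beta^t \nu_t,
\qquad
\Pi = \sigma_t + \beta^t \, \Pi(\cdot \mid B_t),
\]
where the first identity follows by induction on $t$ and the second by splitting the series for $\Pi$.

Couple these measures as follows. With probability $1 - \beta^t$, draw $X = Y$ from $\sigma_t / (1 - \beta^t)$. Otherwise draw $X \sim \nu_t$ and, independently, $Y$ uniformly from $B_t$. In the second case both points lie in $B_t$, so
\[
\W_c^p(P^t(\theta, \cdot), \Pi) \le 2 R_t \beta^{t/p} = 2 (s v)^{-1/d} \beta^{t \left( \frac1p + \frac1d \right)} .
\]
This is the asserted geometric ergodicity. If $\theta = 0$, then in the second case $X = 0$ and $(\norm{Y} / R_t)^d$ is uniform on $[0, 1]$. Hence
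\[
\E \norm{X - Y}^p = \beta^t R_t^p \int_0^1 u^{p/d} \, du = \frac{d}{d + p} \, \beta^t R_t^p .
\]
Since $1 - A(0) = \beta$, the $p$th root of this quantity is the right side of \eqref{eq:sharp}. Together with Theorem~\ref{thm:sharp}, this proves equality.
\end{proof}

\end{document}
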